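# The dressed energy of the XXZ chain in the complex plane for all −1 < Δ < 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faulmann, Göhmann and Kozlowski described the curve Re ε = 0 of the dressed energy ε of the massless XXZ chain for 0 < Δ < 1, and bounded Re ε from below away from it. We give optimal uniform lower bounds and treat the whole attractive regime −1 < Δ < 0. For Δ < −1/2 the pole of ε lies beyond its cut. There we prove that a unique threshold field exists: above it the zero set is a Jordan curve, and below it the zero set breaks at the cuts. For all but finitely many fields, the curve starting at the Fermi point nevertheless continues analytically to the pole. We also find all critical points of ε in the attractive regime.

## 1. Setting and known results

Let $J>0$, $\Delta=\cos\gamma$ with $0<\gamma<\pi$, and $0<h<h_c=4J(1+\Delta)$. We exclude $\gamma=\pi/2$, where $\varepsilon$ is the elementary function $\varepsilon_0$ below. Throughout, $\lambda=x+iy$ and
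$$a=\pi-\gamma,\qquad \kappa=\frac\pi\gamma,\qquad A=2\pi J\sin\gamma,\qquad K_t(\lambda)=\frac{\sin 2t}{\pi(\cosh2\lambda-\cos2t)} .$$
The dressed energy $\varepsilon$ and the Fermi rapidity $Q>0$ are defined by
$$\varepsilon(\lambda)=\varepsilon_0(\lambda)-\int_{-Q}^{Q}K_\gamma(\lambda-\mu)\varepsilon(\mu)\,d\mu,\qquad \varepsilon_0=h-2AK_{\gamma/2},\qquad \varepsilon(Q)=0. \tag{1}$$

The function $\varepsilon$ is even, real on $\mathbb R$ and $i\pi$-periodic. On the cylinder $\mathbb C/i\pi\mathbb Z$ it has poles at $\pm i\gamma/2$ and cuts $[-Q,Q]\pm i\min(\gamma,a)$. Its real part is even in $x$ and in $y$, so we take $0\le y\le\pi/2$. Statements at the height of a cut refer to each of the two boundary values, which we call the banks.

We use two facts from [1, Theorem 1 and §2] and [2, §2.1].

* **(F1)** Problem (1) has a unique solution. The function $\varepsilon$ increases on $\mathbb R_+$, and $Q\to\infty$ as $h\to0$.
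* **(F2)** For $\gamma<\pi/2$ there is a kernel $R>0$ such that, for real $x$,
$$\varepsilon(x)=\frac{\pi h}{2a}-\frac{A}{\gamma\cosh\kappa x}+\int_{|\mu|>Q}R(x-\mu)\varepsilon(\mu)\,d\mu .$$

**Previous results.** For $\gamma<\pi/2$, Dugave, Göhmann and Kozlowski [2] proved $\operatorname{Re}\varepsilon>h/4$ on one bank of the line $|y|=\gamma$. The main theorem of Faulmann, Göhmann and Kozlowski [1], also for $\gamma<\pi/2$, contains the following statements.

For $0\le y<\gamma/2$, the function $\operatorname{Re}\varepsilon$ increases in $x>0$ and has one zero there. The zeros form a curve from $Q$ to the pole, which is approached by a square-root law, and $\operatorname{Im}\varepsilon$ increases along it. Moreover,
$$\operatorname{Re}\varepsilon>\begin{cases}\min\{h/2,\ h\gamma/(\pi-\gamma)\},&\gamma/2<y<\gamma,\\ h/2,&\gamma<y<\pi/4+\gamma/2,\\ h,&\pi/4+\gamma/2<y<\pi/2.\end{cases} \tag{2}$$

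The range $\gamma>\pi/2$ is left open in [1], where $\gamma>2\pi/3$ is singled out as the difficulty. The later study of $\varepsilon$ in [3, Appendix C] also assumes $\gamma<\pi/2$. Faulmann's thesis [4] has a section (§5.4) on $-1<\Delta<0$. I have seen only its table of contents, so I cannot exclude some overlap with that section.

## 2. New results

**Theorem 1.** Let $\gamma/2\le y\le\pi/2$ and $\lambda\neq i\gamma/2$.

(a) $\operatorname{Re}\varepsilon(\lambda)>h\min\{1,\tfrac12+\tfrac{y}{\pi-\gamma}\}$.

(b) If $y\ge\max\{\gamma/2,\pi/4\}$, then $\operatorname{Re}\varepsilon(\lambda)>h$. This threshold is optimal: every horizontal line of smaller nonnegative height contains points where $\operatorname{Re}\varepsilon<h$.

(c) For each $\gamma$, the infimum of $\operatorname{Re}\varepsilon(\lambda)/h$ over all these $\lambda$ and all $h$ equals $\min\{1,\frac{\pi}{2(\pi-\gamma)}\}$.

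(d) If $\gamma>\pi/2$, then $\partial_x\operatorname{Re}\varepsilon(\lambda)<0$ for $x>0$ off the cut.

For $\gamma<\pi/2$ this improves the first two bounds in (2) and enlarges the range of the third. In particular, the bound no longer degenerates as $\gamma\to0$.

In Theorems 2–4 we assume $\pi/2<\gamma<\pi$. Let $n_*$ be the largest integer $n\ge0$ with $na<\gamma/2$. Thus $n_*=0$ exactly when $\gamma\le2\pi/3$. For $0\le n\le n_*$ put
$$E_n(\lambda)=\sum_{k=0}^n\varepsilon(\lambda-ika),\qquad na\le y<\gamma/2,$$
with values at $y=na$ taken from above. Then $E_0=\varepsilon$. By (11) below, $E_n$ is the analytic continuation of $E_{n-1}$ upwards through its cut $(-Q,Q)+ina$.

The monotonicity in $x$ proved in [1] fails for $\pi/4<y<\gamma/2$: by (10) below, $\operatorname{Re}\varepsilon$ overshoots its limit $h$. Monotonicity is restored by dividing by
$$N_y(x)=\frac1\gamma\operatorname{Re}\frac1{\cosh\kappa\lambda}=\frac{\cosh\kappa x\,\cos\kappa y}{\gamma(\sinh^2\kappa x+\cos^2\kappa y)}>0\qquad(0\le y<\gamma/2).$$

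**Theorem 2.** Let $0\le n\le n_*$ and $na\le y<\gamma/2$.

(a) $\operatorname{Re}E_n\ge h-AN_y$. The ratio $\operatorname{Re}E_n/N_y$ is strictly increasing in $x\ge0$, with positive derivative for $x>0$ except at branch points.

(b) $\operatorname{Re}E_n$ has exactly one zero $x_n(y)$ in $x\ge0$, and $x_n(y)>0$. It is negative for $0\le x<x_n(y)$ and positive for $x>x_n(y)$. For $y\notin\{na,(n+1)a\}$, the function $x_n$ is real analytic and $\frac{d}{dy}\operatorname{Im}E_n(x_n(y)+iy)>0$.

(c) The constant term $c_n$ of the Laurent series of $E_n$ at $i\gamma/2$ satisfies $c_n\ge h$. As $\delta=\gamma/2-y\downarrow0$,
$$x_n(y)\sim\sqrt{\frac{2J\delta\sin\gamma}{c_n}},\qquad \operatorname{Im}E_n(x_n(y)+iy)\sim\sqrt{\frac{2Jc_n\sin\gamma}{\delta}} .$$

**Theorem 3.**

(a) For each $1\le n\le n_*$ there is a field $h_n\in(\frac23h_c,h_c)$ such that $\operatorname{Re}E_{n-1}(Q+ina)$ has the sign of $h_n-h$.

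(b) The zero set of $\operatorname{Re}\varepsilon$ on the cut cylinder is $\{\pm x_0(|y|)+iy:|y|<\gamma/2\}$. If $\gamma\le2\pi/3$, it forms a Jordan curve together with the two poles. If $\gamma>2\pi/3$, there are three cases:

* for $h>h_1$ it forms, with the poles, a Jordan curve enclosing both cuts;
* for $h=h_1$ it forms, with the poles, a Jordan curve through the end points of the cuts;
* for $h<h_1$ it breaks at the cuts, with $0<x_0(a+0)<x_0(a-0)<Q$.

(c) Let $h\notin\{h_1,\dots,h_{n_*}\}$. Let $\nu\in\{0,\dots,n_*\}$ be maximal such that $h<h_n$ for all $1\le n\le\nu$. There is a real analytic function $\xi:[0,\gamma/2)\to(0,\infty)$ with $\xi(0)=Q$ such that $\varepsilon$ continues analytically along the path $\xi(y)+iy$ and maps it bijectively onto $i[0,\infty)$. The path crosses exactly $\nu$ cuts and ends at the pole of $E_\nu$. In particular, $\nu=n_*$ if $h\le\frac23h_c$.

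**Theorem 4.** The only zeros of $\varepsilon'$ on the cut cylinder are $0$ and $i\pi/2$.

The Fourier method used below goes back to Yang and Yang [5] and is also the basis of [1, 2]. The additional ingredients are a decomposition of $\operatorname{Re}\varepsilon$ into solutions of two Dirichlet problems, and two nonlinear fixed-point equations that preserve monotonicity properties.

## 3. A decomposition of Re ε

### Kernels

Write $\hat\varphi(k)=\int e^{ikx}\varphi(x)\,dx$. We have $K_{-t}=K_{\pi-t}=-K_t$ and
$$\operatorname{Re}K_t(x+iy)=\tfrac12(K_{t-y}+K_{t+y})(x). \tag{3}$$
For $0<t<L$ put $P^L_t(x)=\frac\pi LK_{\pi t/L}(\pi x/L)$, so that $P^\pi_t=K_t$. The standard transforms are
$$\hat P^L_t(k)=\frac{\sinh((L/2-t)k)}{\sinh(Lk/2)},\qquad \hat N_y(k)=\frac{\cosh(yk)}{\cosh(\gamma k/2)} .$$
We interpret $P^L_0=-P^L_L$ and $N_{\gamma/2}$ in convolutions as the Dirac mass.

For bounded continuous $\varphi$, the function $P^L_t*\varphi(x)$ is the bounded harmonic function on the strip $0<t<L$ with boundary values $\varphi$ and $-\varphi$. It vanishes at $t=L/2$. For $0<t<L/2$, the kernel $P^L_t$ is positive, has mass $1-2t/L$, and decreases strictly on $\mathbb R_+$.

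The kernel $N_y$ has mass $1$. For $x>0$,
$$\ell_y(x):=-\frac{N_y'(x)}{N_y(x)}=\kappa\tanh\kappa x\;\frac{\cosh^2\kappa x+\sin^2\kappa y}{\cosh^2\kappa x-\sin^2\kappa y} \tag{4}$$
is positive and strictly increasing in $y\in[0,\gamma/2)$.

Let $\mathcal D$ be the class of integrable, even, nonnegative functions that are nonincreasing on $\mathbb R_+$. Each is a mixture of indicators $\mathbf 1_{[-s,s]}$, and $(P*\mathbf 1_{[-s,s]})'(x)=P(x+s)-P(x-s)$. Hence $\mathcal D$ is closed under convolution. For the same reason, $(P^L_t*\varphi)'<0$ on $(0,\infty)$ if $0<t<L/2$ and $0\ne\varphi\in\mathcal D$.

### Functions on the real line

Define the Lipschitz functions
$$f=\max(-\varepsilon,0),\quad q=\min(h,h-\varepsilon),\quad p=f+\tfrac q2,\quad m=AN_0-f,\quad r=AN_0-p=m-\tfrac q2 .$$
By (F1), $f,q,p\in\mathcal D$ and $0<q\le h$. Also $q=h-\varepsilon-f$. Equation (1) reads
$$h-\varepsilon=2AK_{\gamma/2}+K_a*f. \tag{5}$$
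We have
$$1-\hat K_a=\frac{2\cosh\frac{\gamma k}2\sinh\frac{ak}2}{\sinh\frac{\pi k}2},\qquad 1+\hat K_a=\frac{2\sinh\frac{\gamma k}2\cosh\frac{ak}2}{\sinh\frac{\pi k}2}. \tag{6}$$
Thus $N_0-K_a*N_0=2K_{\gamma/2}$, and (5) gives
$$\varepsilon=h-AN_0+K_a*m,\qquad q=m-K_a*m,\qquad 2r=m+K_a*m. \tag{7}$$

In both regimes $m>0$. For $\gamma<\pi/2$ this follows from (F2). For $\gamma>\pi/2$ the kernel $K_a$ is positive with mass less than $1$, so the Neumann series in (7) gives $m\ge q$. In that case also $r\ge q/2$.

### The decomposition

Put $u_y(x)=\operatorname{Re}\varepsilon(x+iy)$. Subscripts always denote parameters, not derivatives. Define
$$w_y=\tfrac12P^a_y*q\quad(0\le y\le a),\qquad g_y=P^\gamma_y*p+AP^\gamma_{\gamma/2-y}\quad(0\le y<\gamma/2).$$
Set $g_{\gamma/2}=0$ and $g_y=-g_{\gamma-y}$ for $\gamma/2<y\le\gamma$. Fourier transformation shows that $N_y=P^\gamma_y*N_0+P^\gamma_{\gamma/2-y}$. Therefore
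$$g_y=AN_y-P^\gamma_y*r\qquad(0\le y<\gamma/2). \tag{8}$$

**Lemma 1.** Away from the pole,
$$h-u_y=\begin{cases}g_y+w_y,&0\le y\le\min(\gamma,a),\\ g_y-g_{y-a},&a\le y\le\pi/2\quad(\gamma>\pi/2),\\ w_y-w_{y-\gamma},&\gamma\le y\le\pi/2\quad(\gamma<\pi/2).\end{cases} \tag{9}$$
At the height of the cut, the first line gives the lower bank and the other lines give the upper bank.

The third line is equivalent to a representation used in [1].

*Proof.* Put
$$\tilde g_y=AK_{\gamma/2-y}+\tfrac12(K_y+K_{a+y})*f\qquad(0<y<\gamma),$$
$$\tilde w_y=AK_{\gamma/2+y}+\tfrac12(K_{a-y}-K_y)*f\qquad(0<y<a).$$
By (3), (5) and the symmetries of $K_t$, formula (9) holds with $\tilde g,\tilde w$ for $y\neq0,\min(\gamma,a)$. Also $\tilde g_{\gamma-y}=-\tilde g_y$.

It remains to identify $\tilde g$ and $\tilde w$. With $S=\sinh(\pi k/2)$, equations (5) and (6) give
$$S\hat q=2\sinh\tfrac{ak}2\,\bigl(A-\cosh\tfrac{\gamma k}2\,\hat f\bigr),\qquad S\hat p=A\sinh\tfrac{ak}2+\sinh\tfrac{\gamma k}2\cosh\tfrac{ak}2\,\hat f .$$
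Directly from the definitions,
$$S\hat{\tilde w}_y=\sinh\bigl((\tfrac a2-y)k\bigr)\bigl(A-\cosh\tfrac{\gamma k}2\,\hat f\bigr),$$
$$S\hat{\tilde g}_y=A\sinh\bigl((\tfrac a2+y)k\bigr)+\sinh\bigl((\tfrac\gamma2-y)k\bigr)\cosh\tfrac{ak}2\,\hat f\qquad(y<\tfrac\gamma2).$$
So $\tilde w_y=w_y$. The identity
$$\sinh\bigl((\tfrac a2+y)k\bigr)\sinh\tfrac{\gamma k}2-\sinh\bigl((\tfrac\gamma2-y)k\bigr)\sinh\tfrac{ak}2=S\sinh yk$$
gives $\tilde g_y=g_y$. The boundary heights follow by taking limits. ∎

## 4. Proof of Theorem 1

For $x>Q$, the function $\varepsilon$ is a power series in $e^{-2\lambda}$ with real coefficients:
$$\varepsilon(\lambda)=h-Ce^{-2\lambda}+O(e^{-4x}). \tag{10}$$

**The case $\gamma>\pi/2$.** Here $C>0$ by (5). For $\gamma/2\le y\le\pi/2$, Lemma 1 gives
$$u_y-h=g_{\gamma-y}+w_{a-y}\quad(y\le a),\qquad u_y-h=g_{\gamma-y}+g_{y-a}\quad(y\ge a).$$
The first summand belongs to $\mathcal D$. We have $a-y<a/2$ in the first formula and $y-a<\gamma/2$ in the second. So the second summand is positive, and it has negative derivative on $(0,\infty)$ if $y\neq a$.

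For $y=a$ and $x>Q$, the second summand is $(h-\varepsilon)/2$. Its derivative is negative, because (5) gives $\varepsilon'\ge\varepsilon_0'>0$ on $(0,\infty)$.

This proves (a), (d) and the inequality in (b). Part (c) follows from (10). Optimality in (b) follows from Theorem 2(b), whose proof does not use it.

**The case $\gamma<\pi/2$.**

(a) For $\gamma/2\le y\le\gamma$ we have $g_y\le0$, strictly if $y>\gamma/2$. For $\gamma\le y\le\pi/2$ we have $w_{y-\gamma}>0$, since $y-\gamma<a/2$. By (9), $u_y\ge h-w_y$, strictly if $y>\gamma/2$.

If $y\ge a/2$, then $y>\gamma/2$ and $w_y\le0$. If $y<a/2$, then $w_y<\frac h2(1-2y/a)$, because $q\le h$ and $q\not\equiv h$. This proves (a).

(c) Part (a) gives the lower bound $\frac12+\frac{\gamma}{2a}=\frac\pi{2a}$. As $h\to0$ we have $Q\to\infty$, so $q/h\to1$ pointwise and boundedly. For fixed $x\ne0$ it follows that $u_{\gamma/2}(x)/h=1-w_{\gamma/2}(x)/h\to\pi/(2a)$.

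(b) Insert $\hat q=(1-\hat K_a)\hat m$ into the third line of (9). For $\gamma<y\le\pi/2$ this gives
$$h-u_y=\tfrac12(K_{y+\gamma}-K_{y-\gamma})*m=\operatorname{Re}K_\gamma(\cdot+iy)*m .$$
For $0<t<\pi/2$, the quantity $\operatorname{Re}K_t(x+iy)$ has the sign of $\cosh2x\cos2y-\cos2t$. Since $m>0$, we get $u_y>h$ whenever $y>\gamma$ and $y\ge\pi/4$.

It remains to treat $\pi/4\le y\le\gamma$. In this case $K_{2\gamma}\le0$, so
$$u_{\gamma+0}-h=\tfrac12(m-K_{2\gamma}*m)>0,\qquad u_{\gamma-0}=u_{\gamma+0}+f>h .$$
If $\gamma>\pi/4$, the sign rule also gives
$$u_{\pi/4}-h=-2A\operatorname{Re}K_{\gamma/2}(\cdot+i\pi/4)+\operatorname{Re}K_\gamma(\cdot+i\pi/4)*f>0 .$$
The strip $\pi/4<y<\gamma$ contains no pole. The minimum principle for bounded harmonic functions gives $u_y>h$ there.

Finally, the convolution formula at $y=\pi/2$ gives $\liminf_{x\to\infty}e^{2x}(u_{\pi/2}(x)-h)>0$. Thus $C>0$ in (10). For $y<\pi/4$ and large $x$ we therefore have $u_y(x)<h$. ∎

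## 5. An invariant cone

**From now on $\gamma>\pi/2$.** For $\sigma>0$, let $\mathcal C_\sigma$ consist of the bounded continuous even functions $\varphi\ge0$ for which $\varphi(x)\cosh\sigma x$ is nondecreasing on $\mathbb R_+$. This is a convex cone, closed under minima and uniform limits. It contains the positive constants.

**Lemma 2.** If $\varphi\in\mathcal C_\sigma$ and $0\le t\le L/2$, then $P^L_t*\varphi\in\mathcal C_\sigma$.

*Proof.* Mollify $\varphi\cosh\sigma x$ by a smooth compactly supported kernel in $\mathcal D$, and divide by $\cosh\sigma x$. This approximates $\varphi$ pointwise and boundedly within $\mathcal C_\sigma$. So we may assume that $\varphi$ is smooth with bounded derivatives.

On the half-strip $x\ge0$, $0\le t\le L/2$ put
$$H(x,t)=P^L_t*\varphi(x)\ge0,\qquad \theta(x)=\sigma\tanh\sigma x,\qquad V=\partial_xH+\theta H .$$
We must show $V\ge0$. The function $V$ is bounded and continuous. It vanishes for $x=0$ and for $t=L/2$, and it is nonnegative for $t=0$. Since $H$ is harmonic, $\theta,\theta'\ge0$ and $\theta''\le0$, we have
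$$(\partial_x^2+\partial_t^2)V=2\theta'V+(\theta''-2\theta\theta')H\le2\theta'V .$$
Hence $\max(-V,0)$ is bounded, subharmonic and zero on the boundary. By the Phragmén–Lindelöf principle it vanishes. ∎

**Lemma 3.** We have $m,r\in\mathcal C_\kappa$. If $a\ge\pi/4$, then also $q\in\mathcal C_2$.

*Proof.* By (7) and the definition of $f$,
$$m=\min\{AN_0,\ h+K_a*m\}.$$
The right side defines a contraction on bounded continuous functions. It preserves $\mathcal C_\kappa$, by Lemma 2 and because $N_0\in\mathcal C_\kappa$. So its fixed point $m$ lies in $\mathcal C_\kappa$. Then $r\in\mathcal C_\kappa$ by (7).

Now let $a\ge\pi/4$. By (5), $h-\varepsilon$ is a positive mixture of functions $K_t(x-\mu)+K_t(x+\mu)$ with $\pi/4\le t<\pi/2$. Put $X=\cosh2x$, $M=\cosh2\mu$ and $\beta=-\cos2t\ge0$. The product of such a function with $X$ is a positive multiple of
$$\frac{XM+\beta}{X+2\beta M}\left(1+\frac{M^2-1+\beta^2}{X(X+2\beta M)}\right)^{-1}.$$
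Both factors are nondecreasing in $X$. Thus $h-\varepsilon\in\mathcal C_2$, and so $q\in\mathcal C_2$. ∎

**Lemma 4 (below the cut).** For $0\le y\le a$ with $y<\gamma/2$, the function $b_y=u_y+AN_y$ lies in $\mathcal C_\kappa$, and $b_y\ge h$.

*Proof.* **Case $a\le\pi/4$.** For $y<a$, equations (3) and (5) show that the Fourier transform of $h-u_y$ is $\cosh yk$ times that of $h-\varepsilon$. By (7), and by continuity at $y=a$,
$$b_y=h+\tfrac12(P^\pi_{a-y}+P^\pi_{a+y})*m .$$
Since $a+y\le\pi/2$, Lemmas 2 and 3 give the claim.

**Case $a>\pi/4$.** Now $4/3<\kappa<2$. By (8) and (9),
$$b_y=P^\gamma_y*r+(h-w_y).$$
The first term lies in $\mathcal C_\kappa$.

Suppose $y\le a/2$. Then $h-w_y$ is positive and nondecreasing on $\mathbb R_+$, so it lies in $\mathcal C_\kappa$. Since $r\ge q/2$, we also have $b_y-h\ge\frac12(P^\gamma_y-P^a_y)*q$. The right side is nonnegative by the minimum principle in the strip $0<y<a/2$.

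Suppose $y>a/2$. Put $s=-w_y=\frac12P^a_{a-y}*q$. Then $0\le s\le h/2$, so $b_y\ge h$. Also $s\in\mathcal C_2$ by Lemmas 2 and 3. Using $\tanh2x\le\frac2\kappa\tanh\kappa x$, we get for almost every $x>0$
$$-s'\le2s\tanh2x\le\tfrac23(h+s)\tanh2x\le\tfrac4{3\kappa}(h+s)\tanh\kappa x\le\kappa(h+s)\tanh\kappa x .$$
As $s$ is Lipschitz, $h+s\in\mathcal C_\kappa$. ∎

**Lemma 5 (above the cut).** For $a\le y<\gamma/2$,
$$u_y=A(N_{y-a}-N_y)+I_y,\qquad I_y=\tfrac12(N_{\gamma/2-y}+N_{\gamma/2-y+a})*(h-q).$$
The function $I_y$ is nonnegative and nondecreasing on $\mathbb R_+$.

*Proof.* By (8) and (9),
$$u_y=A(N_{y-a}-N_y)+h+(P^\gamma_y-P^\gamma_{y-a})*r .$$
By (6) and (7), $\hat r=\frac12\tanh\frac{\gamma k}2\coth\frac{ak}2\,\hat q$. Hence
$$(\hat P^\gamma_y-\hat P^\gamma_{y-a})\hat r=-\frac{\cosh((\frac\pi2-y)k)\cosh\frac{ak}2}{\cosh\frac{\gamma k}2}\,\hat q=-\tfrac12(\hat N_{\gamma/2-y}+\hat N_{\gamma/2-y+a})\hat q .$$
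Each $N_t$ has mass $1$, which gives the formula. The last assertion follows from $q\le h$ and $q\in\mathcal D$. ∎

## 6. Proof of Theorem 2

The function $f$ is analytic on $(-Q,Q)$. So $\varepsilon$ continues meromorphically across the open cut from either side. The Plemelj formula applied to (5) gives
$$\varepsilon(x+ia+i0)-\varepsilon(x+ia-i0)=f(x)=-\varepsilon(x),\qquad |x|<Q. \tag{11}$$
The continuation from below is therefore $\varepsilon(\lambda)+\varepsilon(\lambda-ia)$. Applying this to the last summand of $E_{n-1}$ gives $E_n$, as claimed in §2.

**(a)** Put $B=\operatorname{Re}E_n+AN_y$ and $y_0=y-na$. Then
$$N_y\,\partial_x\bigl(\operatorname{Re}E_n/N_y\bigr)=B'+\ell_yB .$$
The function $B$ is continuous in $x$, and smooth for $x>0$ except at a branch point. In the sum defining $\operatorname{Re}E_n$, the terms $A(N_{y-a}-N_y)$ from Lemma 5 telescope.

*Below the cut of $E_n$*, that is for $y_0\le a$, we get
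$$B=b_{y_0}+\sum_{k=0}^{n-1}I_{y-ka}.$$
By Lemmas 4 and 5, $B\in\mathcal C_\kappa$ and $B\ge h$. Since $\ell_0=\kappa\tanh\kappa x$, formula (4) gives $B'+\ell_yB\ge(\ell_y-\ell_0)h>0$ for $x,y>0$. For $y=0$ we have $B-h=K_a*m\in\mathcal C_\kappa$, so $B'+\ell_0B\ge\ell_0h>0$.

*Above the cut of $E_n$*, that is for $y_0\ge a$, we get
$$B=AN_{y_0-a}+\sum_{k=0}^{n}I_{y-ka}.$$
Thus $B'+\ell_yB\ge A(\ell_y-\ell_{y_0-a})N_{y_0-a}>0$. By (8) and (9) we also have $B=(n+1)h+P^\gamma_y*r+g_{y_0-a}\ge h$.

**(b)** Differentiating (5) gives
$$\varepsilon'(\lambda)=\varepsilon_0'(\lambda)+\int_0^Q[K_a(\lambda-\mu)-K_a(\lambda+\mu)]\,\varepsilon'(\mu)\,d\mu. \tag{12}$$
At $\lambda=iy$ the bracket equals
$$\frac{2i\sin2a\,\sin2y\,\sinh2\mu}{\pi\,|\cosh(2\mu+2iy)-\cos2a|^2}.$$
Consequently, including on both banks,
$$-i\varepsilon'(iy)\ge-i\varepsilon_0'(iy)=\frac{8J\sin^2\gamma\,\sin2y}{(\cos2y-\cos\gamma)^2}>0\qquad(0<y<\tfrac\pi2,\ y\ne\tfrac\gamma2). \tag{13}$$

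So the real function $\varepsilon(iy)$ decreases strictly between its singularities. It starts at $\varepsilon(0)<0$. If $a<\gamma/2$, then (11) gives $\varepsilon(ia+i0)=\varepsilon(ia-i0)-\varepsilon(0)<0$. Thus $\varepsilon(iy)<0$ for all $0\le y<\gamma/2$, and so $E_n(iy)<0$.

On the other hand, $\operatorname{Re}E_n\to(n+1)h$ as $x\to\infty$. Part (a) now gives the unique zero and the signs. The strict sign change makes $x_n$ continuous up to each bank.

At a zero that is not a branch point, (a) gives $\operatorname{Re}E_n'>0$. So $x_n$ is analytic by the implicit function theorem. As in [1], the Cauchy–Riemann equations give
$$\frac d{dy}\operatorname{Im}E_n(x_n(y)+iy)=\frac{|E_n'|^2}{\operatorname{Re}E_n'}>0. \tag{14}$$

**(c)** Put $z=\lambda-i\gamma/2=x-i\delta$. If $(n+1)a=\gamma/2$, continue $E_n$ across its cut from below. In all cases,
$$E_n=\frac{iA}{\pi z}+c_n+O(z),\qquad \frac{A}{\gamma\cosh\kappa\lambda}=-\frac{iA}{\pi z}+O(z).$$
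The constant $c_n$ is real, since $E_n$ is real on the imaginary axis. Thus $B\to c_n$ as $z\to0$, and $c_n\ge h$.

On the zero curve, $AN_y=B\ge h$. As $\delta\to0$, we have $N_y\to0$ uniformly on $x\ge\eta$ for every $\eta>0$. Hence $x_n(y)\to0$. Taking real and imaginary parts of the Laurent series on the curve gives
$$\frac{A\delta}{\pi(x_n^2+\delta^2)}\to c_n,\qquad \operatorname{Im}E_n=\frac{Ax_n}{\pi(x_n^2+\delta^2)}+o(1).$$
Since $A/\pi=2J\sin\gamma$, both asymptotic formulas follow. ∎

## 7. Proof of Theorem 3

We use $Q$ as the parameter. Let $\mathcal K\varphi(x)=\int_{-Q}^QK_a(x-\mu)\varphi(\mu)\,d\mu$. This is a positive operator of norm less than $1$ on $C[-Q,Q]$. Let $Z=(1-\mathcal K)^{-1}1\ge1$ be the dressed charge.

For each $Q>0$, the condition $\varepsilon(Q)=0$ is linear in $h$. It defines a smooth function $h(Q)>0$ with $h(0+)=h_c$. The kernel in (12) is nonnegative for real $\lambda>0$, so $\varepsilon'(Q)>0$. Differentiating (1) in $Q$ gives, as in [2],
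$$\frac{d}{dQ}\varepsilon(x)=h'(Q)Z(x),\qquad h'(Q)=-\frac{\varepsilon'(Q)}{Z(Q)}<0. \tag{15}$$
By (7), $h(Q)\le AN_0(Q)\to0$ as $Q\to\infty$. So $h$ is a decreasing bijection from $(0,\infty)$ onto $(0,h_c)$.

**Lemma 6.** If $\varepsilon_0$ is convex on $[0,Q]$, then $Y=-\varepsilon'-h'(Q)Z$ is nonnegative on $[-Q,Q]$.

*Proof.* We have $Y(Q)=0$ and $Y=Y_0+\mathcal KY$, where $Y_0=-\varepsilon_0'-h'(Q)$. Let $\mathcal R$ be the closed cone of functions $\varphi\in C[-Q,Q]$ such that
$$\varphi(x')\ge\varphi(x)\quad\text{whenever } |x'|\le x\le Q .$$
The function $\varepsilon_0'$ is odd and nondecreasing on $[-Q,Q]$, so $Y_0\in\mathcal R$.

Let $0\le\varphi\in\mathcal R$, extended by zero. We use a reflection as in the method of moving planes. For $|x'|\le x$ and $s=(x+x')/2\ge0$,
$$\mathcal K\varphi(x')-\mathcal K\varphi(x)=\int_s^\infty[K_a(x-\mu)-K_a(x'-\mu)]\,[\varphi(2s-\mu)-\varphi(\mu)]\,d\mu .$$
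Both brackets are nonnegative, because $|x-\mu|\le|x'-\mu|$ and $|2s-\mu|\le\mu$. Thus $\mathcal K\varphi\in\mathcal R$.

It follows that the contraction $\varphi\mapsto\max(0,Y_0+\mathcal K\varphi)$ has its fixed point $V\ge0$ in $\mathcal R$. From $V-Y\ge\mathcal K(V-Y)$ we get $V\ge Y$. The function $F=Y_0+\mathcal KV$ lies in $\mathcal R$, so
$$F\ge F(Q)\ge Y(Q)=0 .$$
Hence $V=F=Y_0+\mathcal KV$. By uniqueness, $Y=V\ge0$. ∎

**Proof of (a).** Put $\tau_n(Q)=\operatorname{Re}E_{n-1}(Q+ina)$. By (9) and $p(Q)=h/2$,
$$\tau_n=(n+\tfrac12)h-g_{na}(Q).$$
Substitute $h=2AK_{\gamma/2}(Q)+K_a*f(Q)$ and the formula for $\tilde g_{na}$ from Lemma 1. This gives
$$\tau_n(Q)=T_n(Q)+\int_0^{2Q}W_n(s)f(Q-s)\,ds, \tag{16}$$
where
$$T_n=A[(2n+1)K_{\gamma/2}-K_{\gamma/2-na}],\qquad W_n=\tfrac12[(2n+1)K_a-K_{na}-K_{(n+1)a}].$$
We need three properties of these explicit functions. Write $X=\cosh2Q$.

*(i) $W_n\ge0$.* Since $n\ge1$, we have $a<\pi/3$. For $1\le j\le n+1$ we get $a\le ja<\gamma/2+a<\pi-a$. Thus $\cos2ja\le\cos2a$. Also $\sin2ja\le j\sin2a$. So $K_{ja}\le jK_a$.

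*(ii) If $T_n(Q)\le0$, then $T_n'(Q)>0$.* With $j=2n+1$ we have $ja<\pi$, and
$$\frac\pi AT_n=\frac{j\sin a}{X+\cos a}-\frac{\sin ja}{X+\cos ja}=\frac{(j\sin a-\sin ja)X+\text{const}}{(X+\cos a)(X+\cos ja)} .$$
The numerator has positive slope in $X$. The denominator is positive and increasing. This gives (ii).

*(iii) $T_n(0)<0$. If $T_n(Q)\le0$, then $X^2+\Delta X-2<0$, and $\varepsilon_0$ is convex on $[0,Q]$.* By (3) and $K_{\gamma/2+ka}=-K_{\gamma/2-(k-1)a}$,
$$T_n(Q)=\sum_{k=1}^n\bigl[\operatorname{Re}\varepsilon_0(Q+ika)-\varepsilon_0(Q)\bigr].$$
From $\varepsilon_0=h-4J\sin^2\gamma/(\cosh2\lambda-\Delta)$ we compute
$$\operatorname{Re}\varepsilon_0(Q+iy)-\varepsilon_0(Q)=\frac{4J\sin^2\gamma\,(1-\cos2y)(X^2+\Delta X-1-\cos2y)}{(X-\Delta)\,|\cosh(2Q+2iy)-\Delta|^2},$$
$$\varepsilon_0''(Q)=-\frac{16J\sin^2\gamma\,(X^2+\Delta X-2)}{(X-\Delta)^3}.$$
At $Q=0$ every summand is negative, since $2ka<\gamma$. If $X^2+\Delta X-2\ge0$, every summand is positive. The polynomial $X^2+\Delta X-2$ increases for $X\ge1$, so (iii) follows.

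By (16), (i) and (iii), $\tau_n$ is negative for small $Q$ and positive for large $Q$. At any zero of $\tau_n$ we have $T_n(Q)\le0$, so (ii), (iii) and Lemma 6 apply. Using (15) and $f(-Q)=0$, we obtain
$$\tau_n'(Q)=T_n'(Q)+\int_0^{2Q}W_n(s)Y(Q-s)\,ds>0 .$$
Hence $\tau_n$ has exactly one zero $Q_n$. With $h_n=h(Q_n)$, it has the sign of $h_n-h$.

At $Q_n$, property (iii) gives $X<(3-\Delta)/2$. Also $\varepsilon_0(Q_n)\ge0$ by (5). Therefore
$$h_n\ge\frac{h_c(1-\Delta)}{X-\Delta}>\frac23h_c .$$

**Proof of (b).** Theorems 1(b) and 2(b) identify the zero set. Theorem 2(c) shows that it closes at the poles. If $\gamma\le2\pi/3$, there is no cut in $|y|<\gamma/2$, so we obtain a Jordan curve.

Let $\gamma>2\pi/3$. We have $u_{a+0}=u_{a-0}+f$, and both functions equal $\tau_1$ at $Q$. If $\tau_1<0$, they have the same zero, which lies beyond $Q$. If $\tau_1=0$, this common zero is $Q$.

If $\tau_1>0$, then $x_0(a-0)<Q$. At that point $u_{a+0}=f>0$, so $x_0(a+0)<x_0(a-0)$.

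**Proof of (c).** Put $\xi=x_n$ on $[na,(n+1)a)$ for $n<\nu$, and $\xi=x_\nu$ on $[\nu a,\gamma/2)$.

For $1\le n\le\nu$ we have $\tau_n>0$, so $x_{n-1}(na-0)<Q$. The path therefore meets the open cut, across which $E_{n-1}$ continues to $E_n$. Uniqueness of the zero gives $x_{n-1}(na-0)=x_n(na+0)$.

If $\nu<n_*$, then $\tau_{\nu+1}<0$. The path thus passes the height $(\nu+1)a$ at some $x>Q$, where $E_\nu$ is holomorphic. The function $E_\nu$ has no further cut below height $\gamma/2$.

The continued function is therefore holomorphic near every point of the path. By Theorem 2(a), its derivative has positive real part there. So $\xi$ is analytic. By (14) and Theorem 2(c), the imaginary part increases strictly from $0$ to $\infty$. ∎

## 8. Proof of Theorem 4

The points $0$ and $i\pi/2$ are critical by evenness and periodicity. We know that $\varepsilon'\ge\varepsilon_0'>0$ on $(0,\infty)$, so $\varepsilon''(0)>0$. By symmetry, (13) and Theorem 1(d), it remains to exclude zeros in the region $x>0$, $0<y<\gamma/2$, with the cut removed. We use the argument principle.

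**Step 1. If $a<\gamma/2$ and $0<x<Q$, then on either bank $\operatorname{Re}\varepsilon'>0$ or $\operatorname{Im}\varepsilon'<0$.**

Suppose first that $\sinh\kappa x\le\cos\kappa a$. Then $\sinh^2\kappa x\le\cos\kappa a$, which is equivalent to $N_a(x)\ge N_0(x)$. By (11), Lemma 5 and (4),
$$u_{a-0}'\ge u_{a+0}'\ge A(\ell_aN_a-\ell_0N_0)>0 .$$

Suppose next that $\sinh\kappa x>\cos\kappa a$. Write $\dot N_t=\partial_tN_t$. The explicit formula for $N_t$ gives $\dot N_a(x)<0$ and $\dot N_0=0$. For $s\ne0$, the function $N_t(s)$ is smooth up to $t=\gamma/2$, and
$$|\dot N_t(s)|\le\frac{\kappa\,|\sinh\kappa(s+it)|}{\gamma\,|\cosh\kappa(s+it)|^2}\le\frac{\kappa\cosh\kappa s}{\gamma\sinh^2\kappa s}=-\dot N_{\gamma/2}(s).$$
Since $h-q$ vanishes on $[-Q,Q]$, we may differentiate Lemma 5 in $y$ at $a+0$. This gives
$$\operatorname{Im}\varepsilon'=-\partial_yu_y=A\dot N_a(x)+\tfrac12\int_{|\mu|>Q}(\dot N_{\gamma/2-a}+\dot N_{\gamma/2})(x-\mu)\,\varepsilon(\mu)\,d\mu<0 .$$
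The jump (11) is real, so $\operatorname{Im}\varepsilon'$ is the same on the lower bank.

**Step 2. The end point of the cut.** Near $\lambda_0=Q+ia$, formula (12) gives
$$\varepsilon'(\lambda)=\frac{i\varepsilon'(Q)}{2\pi}\log|\lambda-\lambda_0|+O(1).$$
So $\operatorname{Im}\varepsilon'<0$ near $\lambda_0$.

**Step 3. On the line $y=\gamma/2$, $x>0$, approached from below, $\varepsilon'$ avoids the ray $i[0,\infty)$.**

Off the cut this follows from Theorem 1(d). The only other case is $a=\gamma/2$ and $0<x<Q$. There (9) gives $u_{a-0}(x)=3h/2$, and
$$u_{a-\delta}(x)\le\tfrac32h-AP^\gamma_\delta(x).$$
As $\delta\downarrow0$, the quotient $P^\gamma_\delta(x)/\delta$ has a positive limit. Hence $\operatorname{Im}\varepsilon'=-\partial_yu_y<0$ on this bank.

**Step 4. The winding number.** Take the rectangle $0<x<L$, $0<y<\gamma/2$. Remove the cut and the discs of radius $\eta$ about $0$, $i\gamma/2$ and $\lambda_0$. Let $L$ be large and $\eta$ small. We follow a continuous argument of $\varepsilon'$ along the positively oriented boundary. We start at $i(\gamma/2-\eta)$ with the value $\pi/2$, in accordance with (13).

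1. Go down the imaginary axis, around the cut if $a<\gamma/2$, around $0$, and along the real axis to $L$. On this part $\varepsilon'$ avoids $(-\infty,0]$, by (13), Steps 1 and 2, and $\varepsilon''(0)>0$. So the argument at $L$ is $0$.
2. On the right side, (10) gives $\varepsilon'=2Ce^{-2\lambda}(1+o(1))$. The argument reaches $-\gamma+o(1)$.
3. Along the top, the argument stays in $(-3\pi/2,\pi/2)$ by Steps 2 and 3. Near the pole, $\varepsilon'\sim-iA/(\pi z^2)$ with $z=\lambda-i\gamma/2$. So the argument at $z=\eta$ is $-\pi/2+o(1)$.
4. On the last arc, $\arg z$ decreases from $0$ to $-\pi/2$. The argument of $\varepsilon'$ returns to $\pi/2$.

The winding number is zero, so $\varepsilon'$ has no zero inside. Letting $L\to\infty$ and $\eta\to0$ completes the proof. ∎
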